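\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\interp}[1]{\llbracket#1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\bend}[1]{\lceil#1\rceil}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\CC}{\mathbb C}

\title{Uniform Completeness of the Scalable ZX-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scalable ZX-calculus (SZX) is used to state equations that hold for registers of every size and for every binary matrix. Its completeness theorem applies to one instance at a time. We prove completeness for the parametric equations themselves. Diagrams may contain variables for sizes, binary matrices, Boolean functions and phase vectors. After four rules are added to the usual laws, every equation that is true for all values of its variables has a single equational derivation, independent of these values. None of the four rules can be dropped. We also give a bound on the sizes that need to be tested, so that validity is decidable when the constant angles are rational multiples of $\pi$. Sizes satisfy $1+n=n+1$, but distinct size variables do not commute. This restriction is needed: with $n+m=m+n$, no sound and recursively enumerable proof system is complete.
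\end{abstract}

\section{Introduction}

The ZX-calculus \cite{CD} represents linear maps between qubits by diagrams, and its rules derive every true equation between them \cite{JPV,Vil,SV}. Carette, Horsman and Perdrix \cite{CHP} extended it to the SZX-calculus, in which a wire carries a register and a binary matrix is a single generator. They proved that this extension is complete. Scalable notations have since been developed for arbitrary props \cite{CP}, and applied to oracle algorithms \cite{CDP}, families of programs \cite{BR}, transversal gates \cite{KW} and fermionic circuits \cite{PC}.

A typical scalable equation is asserted for all $n,m$ and all $A\in\F^{m\times n}$. The completeness theorem of \cite{CHP} applies once $n$, $m$ and $A$ are fixed. Its proof splits every register into qubits and replaces every matrix by a bipartite graph. The result is a different derivation for each instance, and nothing guarantees that the general statement has a finite proof. We ask whether the calculus can be made \emph{uniformly complete}: can every true parametric equation be derived while its parameters remain symbols?

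\medskip\noindent{\bf Contributions.} We answer this question for a language with symbolic sizes, matrices, functions and phase vectors. It includes sums, products, transposes and blocks of matrices, as well as arbitrary constant angles.
\begin{itemize}
\item The usual scalable laws together with four further equation schemes are uniformly complete (Theorem~\ref{thm:main}). Derivations are purely equational, with no external induction or case analysis. The completeness theorem of \cite{CHP} corresponds to equations with no variables.
\item Each of the four schemes is necessary (Proposition~\ref{prop:indep}). In particular, the usual laws alone are not uniformly complete.
\item An equation of length $N$ is valid if it holds whenever its size variables are at most $2^{O(N^2)}$ (Theorem~\ref{thm:cutoff}).
\item If two size variables are allowed to commute, validity becomes $\Pi^0_1$-complete, and no effective axiomatisation exists (Theorem~\ref{thm:undec}).
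\end{itemize}
The proof has two stages. Diagrams whose only variables are sizes are rewritten into weighted automata. Each remaining variable is then eliminated by a projector onto the span of its possible values. The main difficulty is to find one diagram that serves as this projector for all sizes. For matrices it comes from the semisimplicity of the algebra of the monoid $\F^{d\times d}$, where $d$ counts the occurrences of the variable and is unrelated to its dimensions.

\medskip\noindent{\bf Related works.} Families of diagrams can also be described by !-boxes, which have a logic with an induction principle \cite{KQ} and are compared with scalable notations in \cite{CL}. Miller-Bakewell \cite{MB} reduces equations with phase variables and separated !-boxes to finitely many instances. Abdulla et al.\ \cite{Abd} and Chuklanov \cite{Chu} decide equivalence for classes of size-parametrised circuits using automata, and the latter also allows a bit-string parameter. To our knowledge, no earlier completeness or decidability theorem for such families covers unknown binary matrices or unknown functions between registers of unknown size.

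Our first stage uses several known ideas. The link between matrix product states and weighted automata is described in \cite{CB}, and the linear algebra of these automata goes back to Sch\"utzenberger \cite{Sch}. Loops are expressed with dividers and gatherers in \cite{CDP}, and our unwinding rule is a symbolic form of the identity case of the iteration lemma proved there. Carette et al.\ \cite{CVDLM} write a finite transducer as a letterwise relation with a shifted feedback wire, and obtain completeness from a conditional rule called the simulation principle. We use the same shape of normal form, and derive the simulations we need from equations. Calculi with a delay generator appear in \cite{CVP,CF}.

Our second stage follows Jeandel, Perdrix and Vilmart \cite{JPV}, who eliminate a single angle variable by collecting its occurrences and applying a projector. Function arrows and their copy and erase laws come from \cite{CDP}. The representation theory we use is due to Okni\'nski and Putcha \cite{OP} and Kov\'acs \cite{Kov}; see \cite{Kuhn,HSZ} for the related duality. Our negative result is in the spirit of the undecidability of zero testing for two-dimensional tensor networks \cite{Sca}.

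\section{Background: the ZX- and SZX-calculi}

ZX-diagrams are generated by green and red spiders with real angles, the Hadamard gate $H$, cups, caps and swaps. A \emph{complex matrix of type $k\to l$} is an element of $\CC^{2^l\times2^k}$. We take the rules of \cite{Vil}, including the topological ones, and use them only through the following theorem.

\begin{theorem}[\cite{CD,Vil}]\label{thm:zx}
Every complex matrix of type $k\to l$ is the interpretation of a ZX-diagram. Two ZX-diagrams with the same interpretation, scalars included, are provably equal.
\end{theorem}

We can therefore name a ZX-diagram by its matrix. We need the Pauli matrix $X$, the controlled swap $\mathrm{cswap}$, and
\[
\begin{array}{llll}
\Delta\ket x=\ket{xx},&\varepsilon=\bra0+\bra1,&\mu=\Delta^\top,&\eta=\varepsilon^\top,\\[2pt]
\mathrm{xor}\ket{x,y}=\ket{x\oplus y},\quad&\mathrm{mux}\ket{b,x_0,x_1}=\ket{x_b},\quad&\multicolumn{2}{l}{\Lambda=\id-\ket{01}\bra{01}.}
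\end{array}
\]
We write diagrams as terms, and leave implicit the swaps that only regroup wires. The transpose $D^\top$ is formed with cups and caps, and $\bend D$ is the state obtained by bending all inputs of $D$ into outputs.

The SZX-calculus \cite{CHP} has a wire for each positive integer $n$, and a version of each ZX generator that acts on the $n$ positions in parallel. Dividers split a register and gatherers join two registers. A binary matrix $A$ gives a generator with interpretation $\ket x\mapsto\ket{Ax}$.

\section{The parametric SZX-calculus}

We now replace the integers and matrices of SZX by symbols. Proofs that are not given in the text are collected in the appendix.

\subsection{Sizes and diagrams}

\emph{Sizes} are the elements of the monoid, written additively, generated by $1$ and by \emph{size variables} $n,m,\dots$, subject only to $1+n=n+1$ for every variable $n$. The generators are called \emph{atoms}. Each size $s$ has a unique \emph{canonical word} $1+\dots+1+n_1+\dots+n_r$, whose length we denote by $|s|$. There is a wire $[s]$ for each nonzero size, and $[1]$ is called \emph{thin}. A type is a list of wires.

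Diagrams are built by sequential and parallel composition from identities, swaps and the following generators:
\begin{itemize}
\item $g^{(s)}:[s]^k\to[s]^l$, for each ZX generator $g:k\to l$;
\item dividers $\delta_{s,t}:[s+t]\to[s]\otimes[t]$ and gatherers $\gamma_{s,t}:[s]\otimes[t]\to[s+t]$;
\item \emph{matrix variables} $A:[s]\to[t]$ and \emph{function variables} $f:[s]\to[t]$, together called \emph{arrows};
\item two states $\ket\alpha$ and $\ket{-\alpha}$ on $[s]$, for each \emph{phase variable} $\alpha$ of size $s$.
\end{itemize}
Each variable has a fixed type and may occur any number of times. A diagram is \emph{plain} if its only variables are size variables.

A valuation consists of a map $\nu$ from size variables to $\mathbb N$, extended additively, and a map $\rho$ giving each other variable a value: a matrix in $\F^{\nu(t)\times\nu(s)}$, a function $\F^{\nu(s)}\to\F^{\nu(t)}$, or a vector in $\mathbb R^{\nu(s)}$. In the interpretation $\interp D_{\nu,\rho}$, the wire $[s]$ carries $\nu(s)$ qubits and $g^{(s)}$ applies $g$ at each position. The divider $\delta_{s,t}$ separates the first $\nu(s)$ qubits from the rest, and $\gamma_{s,t}$ is its inverse. An arrow $f$ acts by $\ket x\mapsto\ket{f(x)}$, and $\ket{\pm\alpha}$ is $\sum_xe^{\pm i\,x\cdot\alpha}\ket x$. An equation is \emph{valid} if it holds under every valuation.

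Empty registers are allowed. A statement meant only for $n\ge1$ is expressed by substituting $1+n$ for $n$. The two blocks of $[n+m]$ can be exchanged by dividing, swapping and gathering. What the types forbid is to cut such a register after its first $m$ qubits.

\subsection{The calculus}

The ZX rules are imposed at every size. By Theorem~\ref{thm:zx}, each complex matrix $M:k\to l$ then has a \emph{lift} $M^{(s)}:[s]^k\to[s]^l$, unique up to provable equality, and lifting respects both compositions. We write $M$ for $M^{(1)}$. Three derived diagrams are needed to state the other rules.

The \emph{shift} is $\sigma_n=\delta_{n,1}\gamma_{1,n}:[1]\otimes[n]\to[n]\otimes[1]$. Let $\Omega_n=\bend{\sigma_n}$, with its outputs ordered so that, for $\nu(n)=\ell$,
\[
\interp{\Omega_n}_\nu=\sum_{x_0,\dots,x_\ell\in\{0,1\}}\ket{x_0}\,\ket{x_\ell}\,\ket{x_0\cdots x_{\ell-1}}\,\ket{x_1\cdots x_\ell}.
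\]

Let $T=(T_y)_{y\in\{0,1\}^p}$ be a family of complex matrices $k\to k$, and put $\widehat T=\sum_yT_y\otimes\ket y$. The \emph{chain} $\Ch_n(T):[1]^k\to[1]^k\otimes[n]^p$ consists of $\widehat T^{(n)}$ and $k$ shifts. The $[n]$-outputs of the shifts feed $\widehat T^{(n)}$, and the first $k$ outputs of $\widehat T^{(n)}$ return to the $[n]$-inputs of the shifts. Thus
\begin{equation}\label{eq:chain}
\interp{\Ch_n(T)}_\nu=\sum_{w=y_1\cdots y_\ell}T_w\otimes\ket w,\qquad T_w=T_{y_\ell}\cdots T_{y_1},
\end{equation}
where $y_i$ lists the $i$-th bits of the $p$ registers. The thin wires form the \emph{bond}. A complex matrix composed with a chain always acts on the bond.

The \emph{selector} is $\mathrm{sel}_s=\mathrm{mux}^{(s)}(b_s\otimes\id\otimes\id)$, where $b_s:[1]\to[s]$ broadcasts a bit to all positions. Explicitly, $b_1=\id$ and $b_n=\varepsilon\,\Ch_n(\ket0\bra0,\ket1\bra1)$. In general, $b_s$ makes one copy of its input for each atom $a$ of the canonical word of $s$, applies $b_a$ to it, and gathers the results. So $\mathrm{sel}_s$ uses one thin bit to choose between two registers.

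\begin{figure}[ht]
\[
\begin{array}{|ll|}\hline
\text{(ZX)}&\text{the ZX rules at each size }s\\
\text{(Inv)}&\delta_{s,t}\gamma_{s,t}=\id,\qquad\gamma_{s,t}\delta_{s,t}=\id\\
\text{(As)}&(\delta_{s,t}\otimes\id)\,\delta_{s+t,u}=(\id\otimes\delta_{t,u})\,\delta_{s,t+u}\\
\text{(Di)}&\delta_{s,t}^{\otimes l}\,g^{(s+t)}=(g^{(s)}\otimes g^{(t)})\,\delta_{s,t}^{\otimes k}\\
\text{(K), (G)}&\Delta^{(t)}f=(f\otimes f)\Delta^{(s)},\qquad\varepsilon^{(t)}f=\varepsilon^{(s)}\\
\text{(J), (F)}&A\,\mathrm{xor}^{(s)}=\mathrm{xor}^{(t)}(A\otimes A),\qquad A\ket0^{(s)}=\ket0^{(t)}\\
\text{(Fu), (No)}&\mu^{(s)}(\ket\alpha\otimes\ket{-\alpha})=\eta^{(s)},\qquad\bra0^{(s)}\ket\alpha=1\\[3pt]\hline
\text{(Unw)}&(\id\otimes\id\otimes\mathrm{cap}^{(n)})\,\Omega_n=\mathrm{cup}\\
\text{(Ind)}&(\bra0\otimes\id\otimes\Lambda^{(n)})\,\Omega_n=\ket0\otimes\ket0^{(n)}\otimes\ket0^{(n)}\\
\text{(Sel)}&f\,\mathrm{sel}_s=\mathrm{sel}_t\,(\id\otimes f\otimes f)\\
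\text{(Sw)}&\mathrm{cswap}^{(s)}(\id\otimes\ket\alpha\otimes\ket\alpha)=\id\otimes\ket\alpha\otimes\ket\alpha\\[3pt]\hline
\end{array}
\]
\caption{The rules, taken modulo the laws of symmetric monoidal categories. Here $g:k\to l$ is a ZX generator, $f:[s]\to[t]$ is any arrow, $A:[s]\to[t]$ is a matrix variable and $\alpha$ has size $s$.}\label{fig:rules}
\end{figure}

We write $\vdash D=D'$ for derivability from Figure~\ref{fig:rules}. The upper part consists of familiar laws of \cite{CHP,CDP}, read symbolically. The four rules of the lower part have simple meanings.
\begin{itemize}
\item \emph{Unwinding} (Unw): if $x_{i-1}=x_i$ for all $i$, then the word is constant and $x_0=x_\ell$.
\item \emph{Induction} (Ind): a word that starts with $0$ and has no factor $01$ contains only zeros.
\item \emph{Selection} (Sel): applying a function commutes with choosing its argument.
\item \emph{Swap} (Sw): two copies of a phase state can be exchanged at any set of positions.
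\end{itemize}
These descriptions show that the four rules are sound. The other rules are sound by direct evaluation on basis states. Our main result is the converse.

\begin{theorem}[Uniform completeness]\label{thm:main}
Let $D$ and $D'$ be diagrams of the same type. Then $\vdash D=D'$ if and only if $\interp D_{\nu,\rho}=\interp{D'}_{\nu,\rho}$ for every valuation $(\nu,\rho)$.
\end{theorem}

The proof occupies Sections~\ref{sec:plain} and~\ref{sec:elim}. All four additional rules are needed.

\begin{proposition}\label{prop:indep}
None of the schemes \textup{(Unw)}, \textup{(Ind)}, \textup{(Sel)}, \textup{(Sw)} is derivable from the other schemes of Figure~\ref{fig:rules}.
\end{proposition}

\subsection{Completeness for plain diagrams}\label{sec:plain}

For a type $a$, let $\theta_a$ be the isomorphism that divides each wire along its canonical word. A diagram is \emph{atomic} if it is built from lifts at atomic sizes, swaps and shifts. A plain diagram $D:a\to b$ has \emph{width at most $k$} if $\theta_bD\theta_a^{-1}$ is provably equal to an atomic diagram with at most $k$ copies of $\sigma_n$ for each $n$. Width is subadditive under both compositions, so the next lemma shows that it is always finite.

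\begin{lemma}\label{lem:atomic}
Lifts and swaps have width $0$. The generators $\delta_{s,t}$ and $\gamma_{s,t}$ have width at most $|s|\,|t|$.
\end{lemma}

The rule (Ind) concerns a single bit. It nevertheless lets us restrict a chain to any invariant subspace of its bond. Operations on families are understood termwise.

\begin{lemma}\label{lem:chain}
The following equations are derivable.
\begin{enumerate}
\item[(a)] $\Ch_n(MS)\,M=M\,\Ch_n(SM)$, for $M:k\to k'$ and $S_y:k'\to k$.
\item[(b)] $\Ch_n(T)\,P=P\,\Ch_n(PTP)\,P$, if $P^2=P$ and $T_yP=PT_yP$ for all $y$.
\item[(c)] $\Ch_n(T)\,M=M\,\Ch_n(U)$, if $M$ is injective and $T_yM=MU_y$ for all $y$.
\item[(d)] $\Ch_n(T\otimes\id)=\Ch_n(T)\otimes\id$.
\end{enumerate}
\end{lemma}

It follows that finitely many diagrams can be made to share all their non-thin parts.

\begin{lemma}[Common form]\label{lem:common}
Let $D_1,\dots,D_r$ be plain states of width at most $k$, with the same list of atomic outputs. For each size variable $n$ that occurs, there are a family $U_n$ and a vector $u_n$ on $2(k+\lceil\log_2r\rceil)$ qubits such that
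\[
\vdash D_j=B_j\Theta\quad(1\le j\le r),\qquad\Theta=\bigotimes_n\Ch_n(U_n)\,u_n,
\]
for some complex matrices $B_j$ acting on the bonds.
\end{lemma}

\begin{theorem}\label{thm:plain}
Let $D,D'$ be plain diagrams of the same type and of width at most $k$. If $\interp D_\nu=\interp{D'}_\nu$ whenever $\nu(n)<4^{k+1}$ for all $n$, then $\vdash D=D'$.
\end{theorem}

The syntax has no sum of diagrams, but the common form provides one.

\begin{lemma}\label{lem:sum}
Let $D_1,\dots,D_r:a\to b$ be plain diagrams of width at most $k$, and let $\lambda_j\in\CC$. There are plain diagrams of width at most $2(k+\lceil\log_2r\rceil)$ whose interpretations are, for every $\nu$,
\[
\sum_j\lambda_j\interp{D_j}_\nu\qquad\text{and}\qquad\sum_j\bra j\otimes\interp{D_j}_\nu,
\]
where $j$ is encoded on $\lceil\log_2r\rceil$ thin wires.
\end{lemma}

From now on we form linear combinations of plain diagrams freely. By Theorem~\ref{thm:plain}, an identity between them can be checked in the semantics.

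\section{Eliminating matrix, function and phase variables}\label{sec:elim}

Fix a variable and an integer $d\ge2$. Put $\Xi=\bend{f^{\otimes d}}$ if it is an arrow $f$, and $\Xi=\ket\alpha^{\otimes d}$ if it is a phase variable $\alpha$. Let $h$ be the output type of $\Xi$.

\begin{definition}
A \emph{uniform projector} for $\Xi$ is a plain diagram $\Pi:h\to h$ such that
\begin{enumerate}
\item[(P1)] $\vdash\Pi\,\Xi=\Xi$;
\item[(P2)] for every $\nu$, the image of $\interp\Pi_\nu$ lies in the span of the vectors $\interp\Xi_{\nu,\rho}$, as $\rho$ varies.
\end{enumerate}
\end{definition}

Consider an arrow $f:[s]\to[t]$. Write $V=\F^{\nu(s)}$ and $W=\F^{\nu(t)}$, and view a vector of type $h$ as an operator $\Phi:\CC[V^d]\to\CC[W^d]$. A plain diagram with input type $h$ is then a linear operation on $\Phi$, which we call a \emph{plain operation}. For instance, $\Phi\mapsto L\Phi R$ is a plain operation whenever $L$ and $R$ are plain.

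A matrix $g\in\F^{d\times d}$ acts on $d$-tuples of registers by $(gx)_i=\sum_jg_{ij}x_j$. This action is a lift, which we also denote by $g$. Let $\mathcal M$ be the whole monoid $\F^{d\times d}$ if $f$ is a matrix variable. If $f$ is a function variable, let $\mathcal M$ consist of the matrices with exactly one $1$ in each row. In both cases $f^{\otimes d}$ commutes with $\mathcal M$. For plain operations $C$ and $C'$, write $C\equiv C'$ if
\[
C(\Phi)-C'(\Phi)=\sum_jK_j(\Phi g_j-g_j\Phi)\qquad\text{for all }\nu\text{ and }\Phi,
\]
with finitely many plain operations $K_j$ and elements $g_j\in\mathcal M$. The rule (Sel) allows the commutation to be used inside such a sum.

\begin{lemma}\label{lem:exchange}
If $\Pi\equiv\id$, then $\vdash\Pi\,\Xi=\Xi$.
\end{lemma}

For matrix variables we rely on the following result.

\begin{theorem}[\cite{OP,Kov}]\label{thm:kov}
For every $d$, the complex algebra $\CC[\F^{d\times d}]$ of the multiplicative monoid $\F^{d\times d}$ is semisimple.
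\end{theorem}

This algebra is thus a product of full complex matrix algebras. Let $e^\lambda_{ij}$ be matrix units of its factors, and set
\begin{equation}\label{eq:pi}
\Pi(\Phi)=\sum_\lambda\sum_ie^\lambda_{i1}\,\Phi\,e^\lambda_{1i}.
\end{equation}
The coefficients in this expression depend only on $d$.

\begin{lemma}\label{lem:matrix}
For a matrix variable, \eqref{eq:pi} defines a uniform projector of width $O(d^2)$.
\end{lemma}

For function variables the algebra of $\mathcal M$ is not semisimple. We instead sort the $d$ arguments by their pattern of equalities, and expand each value around zero.

\begin{lemma}\label{lem:function}
Every function variable has a uniform projector of width $O(d^2)$.
\end{lemma}

For phases it is enough to symmetrise at each position.

\begin{lemma}\label{lem:phase}
Let $\mathrm{Sym}$ be the average of the $d!$ permutations of $d$ qubits. For a phase variable of size $s$, the lift $\mathrm{Sym}^{(s)}$ is a uniform projector.
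\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $D=D'$ be valid. By bending wires we may assume that both sides are states.

Suppose first that no $\ket{-\alpha}$ occurs. The scalars $\varepsilon^{(t)}f\ket0^{(s)}$ and $\bra0^{(s)}\ket\alpha$ are provably $1$, by (G) and (No). By inserting them, we arrange that each arrow or phase variable $v$ of the equation occurs exactly $d_v\ge2$ times on each side. Pulling these occurrences out gives plain diagrams $C,C'$ with
\[
\vdash D=C\,\Xi,\qquad\vdash D'=C'\,\Xi,\qquad\Xi=\bigotimes_v\Xi_v.
\]
Let $\Pi=\bigotimes_v\Pi_v$ be the product of the uniform projectors, and fix $\nu$. The maps $\interp C_\nu$ and $\interp{C'}_\nu$ agree on every $\interp\Xi_{\nu,\rho}$. Distinct variables take their values independently, so by (P2) the span of these vectors contains the image of $\interp\Pi_\nu$. Hence $\interp{C\Pi}_\nu=\interp{C'\Pi}_\nu$. Theorem~\ref{thm:plain} and (P1) give
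\[
\vdash D=C\,\Xi=C\Pi\,\Xi=C'\Pi\,\Xi=C'\,\Xi=D'.
\]

It remains to remove $\ket{-\alpha}$. Put $\lambda_\alpha=\bra1^{(s)}\ket\alpha$. The equation $\mu^{(s)}(X^{(s)}\ket\alpha\otimes\ket\alpha)=\lambda_\alpha\otimes\eta^{(s)}$ is valid, hence derivable by the first case. Multiply it by $\ket{-\alpha}$ using $\mu^{(s)}$. Associativity, the unit law and (Fu) give
\[
\vdash X^{(s)}\ket\alpha=\lambda_\alpha\otimes\ket{-\alpha}.
\]
Applying $\bra1^{(s)}$ and using (No) shows that $\lambda_\alpha$ is provably invertible. Now tensor both $D$ and $D'$ with one $\lambda_\alpha$ for each occurrence of $\ket{-\alpha}$ in the equation. The displayed equation removes all these occurrences. We apply the first case and then cancel the invertible scalars.
\end{proof}

\section{Deciding parametric equations}

The \emph{length} of an equation is its number of symbols, with sizes written as words of atoms and each constant angle counted as one symbol. Tracking widths through the preceding proof gives a finite test.

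\begin{theorem}\label{thm:cutoff}
There is a constant $\kappa$ such that an equation of length $N$ is valid if and only if it holds for all $(\nu,\rho)$ with $\nu(n)\le2^{\kappa N^2}$ for every $n$. Validity is decidable for equations whose constant angles lie in $\pi\mathbb Q$.
\end{theorem}

Suppose now that the relation $n+m=m+n$ is added to the monoid of sizes, for two distinct variables. The interpretation still makes sense, and the diagram $\delta_{m,n}\gamma_{n,m}$ becomes well typed. It shifts a register by a symbolic distance, which is enough to lay out the successive configurations of a Turing machine.

\begin{theorem}\label{thm:undec}
With $n+m=m+n$, validity is $\Pi^0_1$-complete for plain scalar equations in the variables $n,m$ with angles in $\frac\pi4\mathbb Z$. Hence no sound proof system with a recursively enumerable set of theorems is complete for them.
\end{theorem}

\section{Applications}

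We show that the language covers the notations used in practice. The identities below are known. Each is a single equation of our language, so Theorem~\ref{thm:main} gives it one derivation for all values of its parameters.

\subsection{Matrix expressions and codes}

Products of matrices are compositions, the zero matrix is $\ket0^{(t)}\varepsilon^{(s)}$, and for $A,B:[s]\to[t]$ we set
\[
A+B=\mathrm{xor}^{(t)}(A\otimes B)\Delta^{(s)},\qquad
A^{\mathrm t}=(\sqrt2)^{(t)}\otimes(1/\sqrt2)^{(s)}\otimes H^{(s)}A^\top H^{(t)}.
\]
Block columns are $\gamma(A\otimes B)\Delta$ and block rows are $\mathrm{xor}(A\otimes B)\delta$, at the appropriate sizes. These are laws of \cite{CHP}, used here as definitions. The all-ones matrix is $b_t(b_s)^{\mathrm t}$, and a constant matrix is a thin diagram between dividers and gatherers.

For a vector $v:[1]\to[s]$, the phase state of $\pi v$ is $(\sqrt2H)^{(s)}v\ket1$. Phase states are added by $\mu$, concatenated by $\gamma$, and plugged into spiders to give them their phases. In particular, the encoding and error propagation equations for the codes in \cite[Section~5.2]{CHP} are equations in three size variables, three matrix variables and the error vectors.

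\subsection{Graph states and oracles}

Let $u$ be a vertex of a graph $G$, let $v$ be its neighbourhood vector, and let $f$ be the quadratic form of $G\setminus u$. Write $w(x)$ for the Hamming weight of $v\wedge x$. Up to a common normalisation, the states of $G$ and of its local complement are
\[
\sum_{b,x}(-1)^{f(x)+b\,v\cdot x}\ket{b,x}\qquad\text{and}\qquad\sum_{b,x}(-1)^{f(x)+b\,v\cdot x+\binom{w(x)}2}\ket{b,x}.
\]
Both are diagrams in the variables $n,v,f$: the last sign is computed from $v\wedge x$ by the transpose of $\varepsilon\,\Ch_n(\id,XZ)\ket0$. The second state is obtained from the first by the phase $i^{w(x)}$ and a red spider of angle $-\pi/2$ on $u$. Local complementation, proved in \cite{CHP} by induction on the graph, is therefore one parametric equation.

A promise on an oracle is covered whenever it has a parametrisation. For $v\ne0$, the functions with period $v$ are exactly those of the form $f(x)=g(x)\oplus g(x\oplus v)$. The fact behind Simon's algorithm, that $\sum_xH^{\otimes n}\ket x\otimes\ket{f(x)}$ is fixed by $Z^v\otimes\id$, is thus one equation in the variables $n,m,v,g$.

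\section{Conclusion and further work}

Four additional rules make scalable reasoning complete for equations quantified over sizes, matrices, functions and phases. No effective set of rules achieves this once two size variables commute.

Our theorem concerns unconditional equations. It does not treat hypotheses such as invertibility or $AB=0$. The proof suggests a way to approach a given hypothesis, namely to look for a uniform projector onto the span of its solutions. We have also not determined the complexity of validity or the length of the shortest uniform derivations.

\appendix
\section{Appendix}

\begin{proof}[\bf Proof of Proposition~\ref{prop:indep}]
For each scheme we give an interpretation that violates it and satisfies the others.

In the first two interpretations, a wire is a set of positions, lifts act at each position, dividers are bijections of positions and gatherers are their inverses. So (ZX), (Inv) and (Di) hold. Every arrow is interpreted as $\ket0^{(t)}\varepsilon^{(s)}$ and every $\ket{\pm\alpha}$ as $\eta^{(s)}$. All rules with arrows or phases then follow from (ZX), except (Sel), which follows once $\varepsilon^{(s)}b_s=\varepsilon$ for all $s$. It is enough to check this for $s=n$, where the left side is $\varepsilon\,\Ch_n(\id)$.

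\emph{(Unw).} Interpret $k+n_1+\dots+n_r$ by $k$ pairs of positions. Let $\delta_{s,t}$ distribute the pairs in order, and exchange the two positions of each pair sent to $t$ if $s$ has an odd number of variable occurrences. Parities add, so (As) holds. The wire $[n]$ is empty, and $\sigma_n$ and $\Ch_n(\id)$ exchange the two qubits of $[1]$. This exchange fixes the interpretations of $\ket0$ and $\varepsilon$, so (Ind) and (Sel) hold. It is not the identity, so (Unw) fails.

\emph{(Ind).} Interpret $k+n_1+\dots+n_r$ by two lists, of $k$ and $r$ positions. Dividers split each list in order, so (As) holds. Compare matrices up to a nonzero factor. Now $\Omega_n=\mathrm{cup}\otimes\mathrm{cup}$, so (Unw) holds, and hence so does (Sel). The left side of (Ind) is $\ket0(\ket{00}+\ket{11})$, which is not proportional to $\ket{000}$.

For the other two schemes, fix a valuation and interpret each generator $g$ by two layers, $\interp g\otimes\interp g$. This satisfies all the rules. We change the interpretation of one variable.

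\emph{(Sel).} Let a matrix variable $A:[1]\to[1]$ exchange the layers. Then (K), (G), (J) and (F) hold. The rule (Sel) fails when the control bits of the two layers differ.

\emph{(Sw).} For a phase variable of size $1$, interpret $\ket{\pm\alpha}$ by $\sum_{x,x'}(-1)^{xx'}\ket{x,x'}$. Then (Fu) and (No) hold. A swap in just one layer changes the sign $(-1)^{xx'+yy'}$ into $(-1)^{yx'+xy'}$, so (Sw) fails.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:atomic}]
By induction on ZX-diagrams, (Di) holds for the lift of any complex matrix. Conjugating a lift by $\theta$ therefore gives a product of lifts at atomic sizes. The claim for swaps is their naturality.

By (As), each word $w$ of atoms determines a unique iterated divider $\theta_w$. Suppose that $w$ arises from $w'$ by replacing one factor $1+n$ by $n+1$. Both $\theta_w$ and $\theta_{w'}$ can begin by isolating the wire $[1+n]$, so $\theta_w\theta_{w'}^{-1}=\id\otimes\sigma_n\otimes\id$. The conjugate of $\delta_{s,t}$ is $\theta_w\theta_{w'}^{-1}$, where $w'$ is the canonical word of $s+t$ and $w$ is the concatenation of those of $s$ and $t$. One passes from $w'$ to $w$ by at most $|s|\,|t|$ such replacements.

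Finally, (Di) for the cup says that $\delta\delta^\top=\id$. Hence $\gamma=\delta^\top$ and $\sigma_n^{-1}=\sigma_n^\top$, which gives the same bound for gatherers.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:chain}]
(a) By (Di),
\[
\sigma_n^{\otimes k'}(M\otimes M^{(n)})=\delta_{n,1}^{\otimes k'}M^{(1+n)}\gamma_{1,n}^{\otimes k}=(M^{(n)}\otimes M)\,\sigma_n^{\otimes k}.
\]
In $\Ch_n(MS)M$, the shifts are preceded by $M$ on their thin inputs and by $M^{(n)}$ on their other inputs. After rewriting, $M$ is on the thin outputs and $M^{(n)}$ precedes the lift of $S$. This is $M\,\Ch_n(SM)$.

(b) First consider a family $T'$ on $1+k$ qubits, whose first qubit we call the flag. Put $\iota=\ket0\otimes\id$, and assume that $(\bra1\otimes\id)T'_y\iota=0$ for all $y$. We claim that
\begin{equation}\label{eq:flag}
\vdash\Ch_n(T')\,\iota=\iota\,\Ch_n(\iota^\top T'\iota).
\end{equation}
The entries of $\widehat{T'}$ with input flag $0$ and output flag $1$ vanish. So $\widehat{T'}$ is unchanged when $\Lambda$ is attached to these two legs, in that order. By Theorem~\ref{thm:zx}, we may insert $\Lambda^{(n)}$ on the two wires that join $\widehat{T'}^{(n)}$ to the shift of the flag. The thin input of this shift is $\ket0$, so the left side of (Ind) appears. The rule replaces it by $\ket0$ on the thin output and by lifts of $\ket0$ on both flag legs. Absorbing these lifts into $\widehat{T'}^{(n)}$ gives \eqref{eq:flag}.

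Now put $Q=\id-P$ and
\[
E=\ket0\otimes P+\ket1\otimes Q,\qquad E'=\bra0\otimes P+\bra1\otimes Q,\qquad T'=ETE'.
\]
Then $E'E=\id$, $EP=\iota P$ and $E'\iota=P$. Also $(\bra1\otimes\id)T'_y\iota=QT_yP=0$ and $\iota^\top T'\iota=PTP$. Part (a) gives $\Ch_n(T')E=E\,\Ch_n(T)$. Using \eqref{eq:flag},
\[
\Ch_n(T)P=E'\Ch_n(T')EP=E'\Ch_n(T')\,\iota P=P\,\Ch_n(PTP)P.
\]

(c) Let $M'$ be a left inverse of $M$ and put $P=MM'$. Then $TP=PTP=MUM'$. By (b) and then (a),
\[
\Ch_n(T)M=\Ch_n(T)PM=P\,\Ch_n(MUM')M=PM\,\Ch_n(U)=M\,\Ch_n(U).
\]

(d) Each added bond qubit contributes a separate shift whose $[n]$-output returns to its own $[n]$-input. By (Unw), this is a thin identity wire.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:common}]
Write $D_j$ as an atomic diagram. Shifts are its only nodes that connect wires of different sizes. Removing them leaves one thin ZX-diagram and, for each $n$, one ZX-diagram of size $n$. The latter is a lift, and together with the copies of $\sigma_n$ it forms a chain. Hence $D_j$ is a complex matrix applied to the bonds of $\bigotimes_n\bend{\Ch_n(T^{j,n})}$, where each family $T^{j,n}$ acts on at most $k$ qubits. The index set of $T^{j,n}$ is determined by the outputs, so it does not depend on $j$.

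Fix $n$ and put $k'=k+\lceil\log_2r\rceil$. Embed the $j$-th bond into $k'$ qubits by $M_j=\ket j\otimes\ket{0\cdots0}\otimes\id$, and set $S=\sum_jM_jT^{j,n}M_j^\top$. Then $SM_j=M_jT^{j,n}$, so Lemma~\ref{lem:chain}(c) gives
\[
\vdash\Ch_n(T^{j,n})=M_j^\top\,\Ch_n(S)\,M_j.
\]
By Lemma~\ref{lem:chain}(d), $\bend{\Ch_n(S)}=\Ch_n(U_n)u_n$, where $U_n=S\otimes\id$ acts on $2k'$ qubits and $u_n$ consists of $k'$ cups. Everything that depends on $j$ is now thin, and we collect it into $B_j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:plain}]
Conjugation by $\theta$ and bending are reversible, so we may assume that $D,D'$ are states with atomic outputs. Lemma~\ref{lem:common} gives $\vdash D=B\Theta$ and $\vdash D'=B'\Theta$, with bonds of dimension $4^{k+1}$.

Let $R_n$ be the span of the vectors $(U_n)_wu_n$ over all words $w$. The spans obtained from words of length at most $\ell$ increase with $\ell$, and are constant as soon as two consecutive ones agree. So words of length less than $4^{k+1}$ already span $R_n$. Let $P_n$ be an idempotent with image $R_n$. This subspace is invariant under $U_n$ and contains $u_n$. By Lemma~\ref{lem:chain}(b),
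\[
\vdash\Ch_n(U_n)u_n=P_n\,\Ch_n(P_nU_nP_n)\,u_n.
\]
Since $P_n^2=P_n$, it follows that $\vdash P\Theta=\Theta$ for $P=\bigotimes_nP_n$.

Choose a word $w_n$ of length less than $4^{k+1}$ for each $n$, and let $\nu(n)$ be its length. By \eqref{eq:chain}, comparing the coefficients of $\bigotimes_n\ket{w_n}$ in $\interp D_\nu=\interp{D'}_\nu$ shows that $B$ and $B'$ agree on $\bigotimes_n(U_n)_{w_n}u_n$. These vectors span the image of $P$, so $BP=B'P$ as complex matrices. By Theorem~\ref{thm:zx}, $\vdash D=BP\Theta=B'P\Theta=D'$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sum}]
Conjugate by $\theta$, bend the inputs, and apply Lemma~\ref{lem:common}. Take the diagrams $(\sum_j\lambda_jB_j)\Theta$ and $(\sum_j\ket j\otimes B_j)\Theta$, which exist by Theorem~\ref{thm:zx}. Then undo the first two steps, and bend the wires carrying $j$ into inputs.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:exchange}]
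Write $\Pi(\Phi)=\Phi+\sum_jK_j(\Phi g_j-g_j\Phi)$. Form a list of pairs $(L_i,m_i)$, each consisting of a plain operation and an element of $\mathcal M$. The list contains $(\id,1)$ and, for each $j$, the pairs $(K_j,g_j)$ and $(\Psi\mapsto-K_j(g_j\Psi),1)$. Pad it with pairs $(0,1)$ to a length $2^c$. Then
\begin{equation}\label{eq:two}
\sum_iL_i(\Phi m_i)=\Pi(\Phi),\qquad\sum_iL_i(m_i\Phi)=\Phi.
\end{equation}

Build a circuit $\Gamma_s:[1]^c\otimes[s]^d\to[s]^d$ for $\ket i\ket x\mapsto\ket{m_ix}$ as follows. It copies the registers and computes every $m_ix$. This takes swaps and lifts of $\Delta$ and $\varepsilon$, and for a matrix variable also lifts of $\mathrm{xor}$ and $\ket0$. It then chooses each output by a tree of selectors, controlled by copies of the bits of $i$. Let $\Gamma_t$ be the same circuit with registers of size $t$. The rules (K), (G), (Sel), together with (J), (F) in the matrix case, move $f$ through each gate. Thus
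\[
\vdash f^{\otimes d}\,\Gamma_s=\Gamma_t\,(\id\otimes f^{\otimes d}).
\]
After bending all inputs, this reads $\vdash E_1\Xi=E_2\Xi$, for the plain operations $E_1(\Phi)=\sum_i\ket i\otimes\Phi m_i$ and $E_2(\Phi)=\sum_i\ket i\otimes m_i\Phi$. Let $L=\sum_i\bra i\otimes L_i$, as given by Lemma~\ref{lem:sum}. By \eqref{eq:two} and Theorem~\ref{thm:plain}, $\vdash LE_1=\Pi$ and $\vdash LE_2=\id$. Hence $\vdash\Pi\Xi=\Xi$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:matrix}]
Write $\mathcal A_d=\CC[\F^{d\times d}]$. The operation \eqref{eq:pi} is a linear combination of at most $2^{2d^2}$ operations $\Phi\mapsto g\Phi g'$, each of width $0$. By Lemma~\ref{lem:sum}, it is plain and has width $O(d^2)$. Since $\sum_{\lambda,i}e^\lambda_{i1}e^\lambda_{1i}=1$,
\[
\Pi(\Phi)-\Phi=\sum_{\lambda,i}e^\lambda_{i1}\,(\Phi e^\lambda_{1i}-e^\lambda_{1i}\Phi).
\]
Expanding each $e^\lambda_{1i}$ in the basis $\mathcal M$ shows that $\Pi\equiv\id$. Lemma~\ref{lem:exchange} gives (P1).

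For (P2), note that $e^\lambda_{ab}\Pi(\Phi)=e^\lambda_{a1}\Phi e^\lambda_{1b}=\Pi(\Phi)e^\lambda_{ab}$. So $\Pi(\Phi)$ is $\mathcal A_d$-linear. We show that every $\mathcal A_d$-linear map $\Psi:\CC[V^d]\to\CC[W^d]$ is a linear combination of the maps $A^{\otimes d}$, where $A:V\to W$ is $\F$-linear.

Let $\ell=\dim V$ and $q=\max(d,\ell)$. For $j\le q$, let $\pi_j\in\F^{q\times q}$ keep the first $j$ entries of a tuple and set the others to zero. We identify $\mathcal A_d$ with $\pi_d\mathcal A_q\pi_d$ and $\CC[V^d]$ with $\pi_d\CC[V^q]$, and likewise for $W$. By Theorem~\ref{thm:kov},
\[
\CC[V^q]=\bigoplus_SS\otimes V_S,\qquad\CC[W^q]=\bigoplus_SS\otimes W_S,
\]
where $S$ ranges over the simple $\mathcal A_q$-modules and $V_S,W_S$ are multiplicity spaces. We have $\pi_d\mathcal A_q\pi_d=\prod_S\mathrm{End}(\pi_dS)$, so the nonzero spaces $\pi_dS$ are pairwise non-isomorphic simple $\mathcal A_d$-modules. By Schur's lemma, $\Psi=\bigoplus_S\id_{\pi_dS}\otimes\psi_S$ for some maps $\psi_S:V_S\to W_S$. Thus $\Psi$ is the restriction of the $\mathcal A_q$-linear map $\Psi'=\bigoplus_S\id_S\otimes\psi_S$.

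Let $z\in V^q$ consist of a basis of $V$ followed by zeros. Since $\pi_\ell z=z$, the vector $\Psi'\ket z$ is fixed by $\pi_\ell$. It is therefore a combination of tuples whose last $q-\ell$ entries vanish. These are exactly the tuples $(Az_1,\dots,Az_q)$ with $A$ linear. So $\Psi'\ket z=\sum_Ac_AA^{\otimes q}\ket z$ for some $c_A\in\CC$. Every element of $V^q$ has the form $gz$, and both $\Psi'$ and $A^{\otimes q}$ commute with $g$. Hence $\Psi'=\sum_Ac_AA^{\otimes q}$. Restricting gives $\Psi=\sum_Ac_AA^{\otimes d}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:function}]
We name plain operations by their value at $\Phi$. The relation $\equiv$ is an equivalence. It is preserved by linear combinations and by multiplication on either side by plain diagrams.

For $0\le k\le d$, let $p_k$ erase all but the first $k$ of $d$ registers, and let $i_k$ append $d-k$ zero registers. Put $\Phi_k=p_k\Phi i_k$. For a map $\tau:\{1,\dots,l\}\to\{1,\dots,k\}$, let $\tau^*$ send $\ket{x_1,\dots,x_k}$ to $\ket{x_{\tau(1)},\dots,x_{\tau(l)}}$. All these maps are lifts, at size $s$ or $t$ as the types require.

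\emph{Step 1: marginals.} We show that, for $0\le k,l\le d$,
\begin{equation}\label{eq:marg}
p_l\Phi\equiv\Phi_lp_l,\qquad\tau^*\Phi_k\equiv\Phi_l\tau^*.
\end{equation}
If $l\ge1$, let $g\in\mathcal M$ overwrite the last $d-l$ entries by the first one. Then $p_lg=p_l$ and $gi_lp_l=g$, so
\[
p_l\Phi=p_lg\Phi\equiv p_l\Phi g=p_l\Phi g\,i_lp_l\equiv p_lg\Phi\,i_lp_l=\Phi_lp_l.
\]
For $l=0$, put $c=i_1p_1$ and let $g$ exchange the first two entries. The case $l=1$ gives $p_0\Phi\equiv p_0\Phi c$. Also $p_0\Phi=p_0g\Phi\equiv p_0\Phi g$. Hence $p_0\Phi\equiv p_0\Phi\,cgc$, and $cgc=i_0p_0$. This proves the first relation. For the second, choose $g\in\mathcal M$ with $p_lg=\tau^*p_k$. Then
\[
\tau^*\Phi_k=p_lg\Phi i_k\equiv p_l\Phi g\,i_k\equiv\Phi_lp_lg\,i_k=\Phi_l\tau^*.
\]

\emph{Step 2: the projector.} Let $Q_k$ be the diagonal projector onto the tuples of $V^k$ with distinct entries. It is plain: it is the product, over pairs of registers, of $\id-(\Delta\mu)^{(s)}$ applied to that pair. Represent each partition of $\{1,\dots,d\}$ by one surjection $\pi$ onto $\{1,\dots,r\}$, where $r$ is its number of blocks. Sorting tuples by their pattern of equalities gives
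\[
\id_{\CC[V^d]}=\sum_\pi\pi^*Q_r(\pi^*)^\top.
\]
On $\CC[W]$, put $\omega=\id-\ket0^{(t)}\varepsilon^{(t)}$, so that $\omega\ket y=\ket y-\ket0$. For a strictly increasing map $\beta:\{1,\dots,k\}\to\{1,\dots,r\}$, let $\iota_\beta$ place $k$ registers at the positions given by $\beta$ and zeros elsewhere. Expanding the $r$-th tensor power of $\id=\omega+\ket0^{(t)}\varepsilon^{(t)}$ gives
\[
\id_{\CC[W^r]}=\sum_{k,\beta}\iota_\beta\,\omega^{\otimes k}\beta^*.
\]
These two identities, \eqref{eq:marg} and $\beta^*Q_r=Q_k\beta^*Q_r$ yield
\[
\Phi\equiv\sum_\pi\pi^*\Phi_rQ_r(\pi^*)^\top\equiv\sum_{\pi,k,\beta}\pi^*\iota_\beta\,(\omega^{\otimes k}\Phi_kQ_k)\,\beta^*Q_r(\pi^*)^\top.
\]
Define
\[
Z_k(\Phi)=\frac1{k!}\sum_{\tau\in\mathfrak S_k}\tau^*\omega^{\otimes k}\Phi_kQ_k(\tau^*)^{-1},\qquad
\Pi(\Phi)=\sum_{\pi,k,\beta}\pi^*\iota_\beta\,Z_k(\Phi)\,\beta^*Q_r(\pi^*)^\top.
\]
Permutations commute with $\omega^{\otimes k}$ and $Q_k$, so \eqref{eq:marg} gives $Z_k(\Phi)\equiv\omega^{\otimes k}\Phi_kQ_k$. Hence $\Pi\equiv\id$, and (P1) follows from Lemma~\ref{lem:exchange}. When fully expanded, $\Pi$ is a combination of $2^{O(d^2)}$ operations of width $0$. Its width is therefore $O(d^2)$.

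\emph{Step 3: the image.} By (P1) and soundness, $\Pi$ fixes $f^{\otimes d}$ for every function $f:V\to W$. Moreover, $\Pi$ factors linearly through $Z=Z_0\oplus\dots\oplus Z_d$. It is thus enough to show that every $Z(\Phi)$ is a combination of vectors $Z(f^{\otimes d})$. We use an expansion into monomials, as in the polynomial method \cite{Beals}.

For a partial function $\varphi$ from $V$ to $W\setminus\{0\}$ whose domain has $k\le d$ elements, put
\[
v_\varphi=\sum_{(x_1,\dots,x_k)}\ \bigotimes_{j=1}^k\big(\ket{\varphi(x_j)}-\ket0\big)\bra{x_j},
\]
where the sum runs over all orderings of the domain. The operator $Z_k(\Phi)$ vanishes on tuples with a repetition, has its image in $(\mathrm{im}\,\omega)^{\otimes k}$, and commutes with permutations. The vectors $\ket y-\ket0$ with $y\ne0$ form a basis of $\mathrm{im}\,\omega$. So $Z_k(\Phi)$ is a combination of the orbit sums $v_\varphi$ with domain of size $k$.

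If $f$ extends $\varphi$ by zero, then $Z(f^{\otimes d})=\sum_{\varphi'\subseteq\varphi}v_{\varphi'}$. By induction on the size of the domain, each $v_\varphi$ is a combination of vectors $Z(f^{\otimes d})$. This proves (P2).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:phase}]
Choose a list of $r$ transpositions such that every permutation $\tau$ of $d$ elements is the product of a sublist. Let $c_\tau\in\{0,1\}^r$ describe one such sublist. Let $C$ be the circuit that applies the $j$-th transposition under the control of a $j$-th additional qubit, and put $u=\frac1{d!}\sum_\tau\ket{c_\tau}$. Then
\[
\mathrm{Sym}=(\varepsilon^{\otimes r}\otimes\id)\,C\,(u\otimes\id),\qquad\varepsilon^{\otimes r}u=1.
\]
Lift the first equation to size $s$ and apply it to $\ket\alpha^{\otimes d}$. The rule (Sw) removes the controlled swaps one by one. The lift of the second equation removes the remaining scalar. This proves (P1).

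Grouping qubits by position, $\interp\Xi_{\nu,\rho}=\bigotimes_{j=1}^{\nu(s)}(\ket0+e^{i\alpha_j}\ket1)^{\otimes d}$. By the Vandermonde determinant, $d+1$ distinct values of $e^{i\alpha_j}$ give a basis of the symmetric subspace in the $j$-th factor. The $\alpha_j$ vary independently, which proves (P2).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cutoff}]
We follow the proof of Theorem~\ref{thm:main}. Removing the states $\ket{-\alpha}$ and padding the occurrences preserve the truth of the equation at each valuation. These steps introduce no divider or gatherer, and leave $\sum_vd_v=O(N)$. By Lemma~\ref{lem:atomic}, $C$ and $C'$ have width at most $N^2$. The projector $\Pi$ has width $O(\sum_vd_v^2)=O(N^2)$.

For a fixed $\nu$, we showed that truth of the equation for all $\rho$ implies $\interp{C\Pi}_\nu=\interp{C'\Pi}_\nu$. By Theorem~\ref{thm:plain}, this is needed only for $\nu(n)\le2^{O(N^2)}$ in order to derive $C\Pi=C'\Pi$. The original equation is then derivable, hence valid.

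For a fixed $\nu$, the arrows have finitely many values. For each choice of them, the entries of both sides are Laurent polynomials in the $e^{i\alpha_j}$. If the constant angles lie in $\pi\mathbb Q$, their coefficients are computable elements of a cyclotomic field. Two such polynomials agree on the torus exactly when their coefficients agree.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:undec}]
Each instance can be evaluated exactly, so validity is in $\Pi^0_1$. For hardness, take a deterministic Turing machine with a one-way infinite tape, started on blank input in a non-halting state $q_0$. We may assume that it never moves left of its first cell.

Encode on $c$ bits the tape symbols, the pairs of a state and a tape symbol, and a separator $\#$. Let $\phi$ be the usual rule that computes the next content of a cell from the cell and its two neighbours. A separator stays unchanged, and counts as a neighbour without a head. Extend $\phi$ arbitrarily to the other triples of codes. Writing $\square$ for the blank and $L=n+2$, define an infinite word by
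\[
w_0\cdots w_L=\#\,(q_0,\square)\,\square^n\,\#,\qquad w_{L+i}=\phi(w_{i-1},w_i,w_{i+1})\quad(i\ge1).
\]
The blocks between separators show the first $n+1$ cells at successive times, until the machine halts or its head leaves these cells. In the latter case, no later block contains a head. So the machine halts if and only if $w_{L+m}$ contains a halting state for some $n,m$.

We build a scalar diagram $D$ that tests this condition. Use $c$ green spiders of size $n+m+3$, each with five outputs. They produce the sum, over all candidate words $w_0\cdots w_{L+m}$, of five copies of the word.
\begin{itemize}
\item Divide the first copy as $1+1+n+1+m$. Test the first four parts against $\#$, $(q_0,\square)$, $\square^n$ and $\#$ by lifts of basis effects. This leaves $(w_{L+i})_{1\le i\le m}$.
\item For $j=0,1,2$, divide one copy as $j+m+(n+3-j)$ and erase the outer parts, omitting the first part when $j=0$. This leaves $(w_{i-1+j})_{1\le i\le m}$. This step uses $n+m=m+n$.
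\item Apply to these four words the lift, at size $m$, of $\sum_{x,y,z}\bra{\phi(x,y,z),x,y,z}$.
\item Divide the last copy as $(n+m+2)+1$. Erase the first part, and apply to the second the sum of the effects $\bra x$ over the letters $x$ with a halting state.
\end{itemize}
Exactly one candidate passes the first three steps. So $\interp D_\nu$ is $1$ if $w_{L+m}$ contains a halting state, and $0$ otherwise. All the complex matrices used have entries in $\{0,1\}$. Such matrices have ZX-diagrams with angles in $\frac\pi4\mathbb Z$ \cite{JPV}, and these can be found by enumeration. Thus $D$ is computable from the machine, and $D=0$ is valid exactly when the machine does not halt.
\end{proof}

\end{document}
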